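\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cs}{C_\star}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\bf Local Asymptotics for the Total Progeny\\ in Killed Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be the total progeny of a critical killed branching random walk with offspring variable $B$. We determine the asymptotics of $\p(Z=n)$ when $\E[B\log^4B]<\infty$, and show that this moment condition is optimal. The order is $1/(n^2\log^2n)$, as predicted by Addario-Berry and Broutin. For arithmetic steps there is also a periodic factor, which need not be constant. We further prove that $\E[Z\log Z]=\infty$ with no assumption beyond $\E B<\infty$. Finally, the tail asymptotics of A\"id\'ekon, Hu and Zindy for non-arithmetic steps hold if and only if $\E[B;B>n]=o(1/\log^2n)$.
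\end{abstract}

\section{Introduction}

Let $\mathcal T$ be a Galton--Watson tree whose offspring variable $B$ has mean $m\in(1,\infty)$. Put independent copies of a real random variable $X$ on its edges, and let the position $S_u$ of a particle $u$ be their sum along the path from the root to $u$. A particle is \emph{living} if neither it nor any of its ancestors has a negative position, and $Z$ is the number of living particles. Throughout the paper the walk is \emph{critical}: for some $\lambda^\star>0$ in the interior of $\{\lambda:\E e^{\lambda X}<\infty\}$,
\[
m\,\E[e^{\lambda^\star X}]=1\qquad\text{and}\qquad \E[Xe^{\lambda^\star X}]=0 .
\]

Aldous \cite{Ald} conjectured that $\E Z<\infty$ and $\E[Z\log Z]=\infty$. Addario-Berry and Broutin \cite{AB} proved the first assertion, and proved the second when $\E[B\log^8B]<\infty$. They made two further predictions: that $\E B<\infty$ is enough, and that $\p(Z=n)$ has order $1/(n^2\log^2n)$ for a large class of walks. For constant $B$, A\"id\'ekon \cite{A10} showed that $\p(Z>n)$ has order $1/(n\log^2n)$, and he left open the question of an equivalent for $\p(Z=n)$. The strongest result we know of is due to A\"id\'ekon, Hu and Zindy \cite{AHZ}. It states that $\p(Z>n)\sim c/(n\log^2n)$ for non-lattice steps, provided that $\E B^{2+\delta}+\E e^{-\delta X}<\infty$ for some $\delta>0$.

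We establish both predictions. Two periods enter the statements. Let $d$ be the largest integer such that $Z\equiv1\pmod d$ almost surely. Let $\Gamma$ be the smallest closed subgroup of $\R$ that carries $\lambda^\star X$. Either $\Gamma=h\Z$ with $h>0$ (the arithmetic case), or $\Gamma=\R$, and then we put $h=0$. Set
\[
\Cs=\E Z\quad\text{if }h=0,\qquad\qquad \Cs=\frac{h}{1-e^{-h}}\,\E Z\quad\text{if }h>0 .
\]

\begin{thm}\label{thm:local}
Suppose that $\E[B\log^4B]<\infty$. There is a continuous, strictly positive, $\Gamma$-periodic function $\omega$, with mean value $\Cs$, such that as $n\to\infty$ with $n\equiv1\pmod d$,
\[
\p(Z=n)\sim\frac{d\cdot\omega(\log n+\log\log n)}{n^2\log^2n}.
\]
In particular, if $h=0$ then $\p(Z=n)\sim d\,\E Z/(n^2\log^2n)$ along these $n$.
\end{thm}

\begin{thm}\label{thm:tail}
Assume only that $\E B<\infty$. Then $\E Z<\infty$ and $\E[Z\log Z]=\infty$. Moreover, the conditions
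\[
\text{\rm(i)}\quad \E[B;B>n]=o(1/\log^2n),\qquad\qquad
\text{\rm(ii)}\quad \E[Z;Z>n]\sim\Cs/\log n
\]
are equivalent, and they imply that $\p(Z>n)=\Theta(1/(n\log^2n))$. If $h=0$, they are also equivalent to
\[
\text{\rm(iii)}\quad \p(Z>n)\sim\frac{\E Z}{n\log^2n}.
\]
\end{thm}

Neither the moment condition nor the periodic factor in Theorem~\ref{thm:local} can be improved.

\begin{prop}\label{prop:sharp}
{\rm(a)} Let $0\le\Phi(k)=o(k\log^4k)$. For any $X$ and $m$ as above there is $B$ with mean $m$ such that $\E\Phi(B)<\infty$ and $\limsup_n n^2\log^2n\,\p(Z=n)=\infty$.

{\rm(b)} If $X\in\{-1,1\}$ and $B$ is a sufficiently large constant, then $\omega$ is not constant.
\end{prop}

\paragraph{Remarks.}
For $B=2$ and $X\in\{-1,1\}$, a local estimate with constant $4.915\ldots$ is quoted in \cite{AB} from a manuscript of Pemantle \cite{Pem}. In that case $h=\log(2+\sqrt3)$ and indeed $\Cs=he^h=4.915\ldots$. However $d=3$, because every living particle in an odd generation has two living children. We do not decide whether $\omega$ is constant in this example.

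We do not characterize all the laws of $B$ for which the conclusion of Theorem~\ref{thm:local} holds. Nor do we treat dependent displacements or the subcritical case, for which \cite{AHZ} also gives tail asymptotics.

\medskip\noindent\textsc{A word on notation.}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on the laws of $B$ and $X$ and on parameters that have been fixed. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. For small $s$ we always put
\[
\ell=\log(1/|s|),\qquad \vartheta=\ell+\log\ell .
\]

\noindent\textsc{A sketch of the proof.}
Start the process at $x$ and differentiate the Laplace transform of its progeny with respect to the Laplace variable $s$. As a function of $x$, each derivative solves a linear equation. This equation describes a centered random walk that is killed below $0$ and is also killed at a rate depending on its position. The rate is small until $x$ nears a front, of height about $\log(1/|s|)$, and is bounded below beyond the front. Gambler's ruin estimates therefore apply. Theorem~\ref{thm:tail} follows once we know the effect of moving the front.

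The upper bounds survive for complex $s$, since only the modulus of the coefficients matters. They control the integral of the third derivative along the line $\Re s=1/n$. This is what is needed to pass to the limit in the inversion formula for $n^3\p(Z=n)$.

\medskip\noindent\textsc{Related work.}
For the number of particles absorbed in branching Brownian motion, Maillard \cite{Mai} proved tail asymptotics when $\E[B\log^2B]<\infty$, and local asymptotics when $B$ has exponential moments. Like Pemantle, he obtained the local result by singularity analysis. We borrow his use of the second derivative in the Tauberian step. See \cite{Pro} for branching L\'evy processes, and \cite{BH} for the Fisher--KPP equation with a logarithmically singular nonlinearity.

Walks between two barriers are central to \cite{AB,A10,AHZ}, and the height $\log n+\log\log n$ appears in \cite{A10,AHZ}. The reduction of a nonlinear equation of our type to a random walk equation goes back to Durrett and Liggett \cite{DL}. It is carried out with killed walks in \cite{AM,BIM}.

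\medskip\noindent\textsc{Plan of the paper.}
Section~\ref{sec:eq} derives the linear equations, and Section~\ref{sec:rw} states the random walk estimates. Section~\ref{sec:front} locates the front. Theorem~\ref{thm:tail}, Theorem~\ref{thm:local} and Proposition~\ref{prop:sharp} are proved in Sections~\ref{sec:tail}, \ref{sec:local} and~\ref{sec:sharp}. The random walk estimates are proved in Section~\ref{sec:proofs}.

\section{Linear equations for the progeny}\label{sec:eq}

Rescaling $X$ does not change $Z$, so we take $\lambda^\star=1$. Let $\xi$ have law $me^z\,\p(X\in dz)$. It is centered and non-degenerate, has exponential moments, and satisfies $\E e^{-\xi}=m$. Under $\p_x$, let $(Y_n)$ be a random walk with step $\xi$ started at $x$. Put
\[
\tau_b=\inf\{n\ge0:Y_n<b\},\qquad\tau=\tau_0,\qquad T_b=\inf\{n\ge0:Y_n>b\}.
\]
For a function $q$ on $[0,\infty)$ with $|q|\le1$, let $\Pi_n=\prod_{i<n}q(Y_i)$. Define
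\[
Qg(x)=\E g(x+\xi)=m\,\E[e^Xg(x+X)],\qquad G_qg(x)=\E_x\sum_{n<\tau}\Pi_n\,g(Y_n).
\]
Suppose that $M$ is bounded, vanishes on $(-\infty,0)$, and satisfies $M=g+qQM$ on $[0,\infty)$. Suppose also that $q,g\ge0$ or that $G_{|q|}|g|<\infty$. Since $\tau<\infty$ almost surely, iteration gives, for any stopping time $T$,
\begin{equation}\label{eq:stop}
M(x)=G_qg(x)=\E_x\sum_{n<\tau\wedge T}\Pi_n\,g(Y_n)+\E_x[\Pi_TM(Y_T);T<\tau].
\end{equation}
For $0\le q\le1$ let
\[
N^q=G_q[e^{-\,\cdot}],\qquad H^q(x)=\E_x\Pi_\tau,\qquad W=N^1 .
\]
On $(-\infty,0)$ we have $N^q=0$ and $H^q=1$. The function $W$ is bounded, by Lemma~\ref{lem:rw} below. If $0\le q'\le q\le1$ and $F$ stands for $N$ or $H$, then \eqref{eq:stop} yields
\begin{equation}\label{eq:res}
F^q-F^{q'}=G_{q'}[(q-q')QF^q]=G_q[(q-q')QF^{q'}].
\end{equation}

Let $Z_x$ be the number of living particles when all positions are shifted by $x$, so that $Z_0=Z$ and $Z_x=0$ for $x<0$. Summing over generations gives $\E Z_x=e^xW(x)<\infty$. The map $x\mapsto Z_x$ is nondecreasing and, being finite, right-continuous. For $\Re s>0$ and $k\ge1$ put
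\[
\phi_s(x)=\E e^{-sZ_x},\qquad\bar\phi_s(x)=\E\phi_s(x+X),\qquad M_k(x)=M_k(x;s)=e^{-x}\E[Z_x^ke^{-sZ_x}].
\]
With $f(z)=\E z^B$, the branching property reads $e^s\phi_s=f(\bar\phi_s)$ on $[0,\infty)$. Differentiating in $s$, we find that on $[0,\infty)$
\begin{equation}\label{eq:M}
M_k=g_k+q_sQM_k,\qquad q_s=e^{-s}f'(\bar\phi_s)/m,
\end{equation}
where
\begin{align*}
g_1&=e^{-x}\phi_s,\\
g_2&=2M_1-g_1+e^{x-s}m^{-2}f''(\bar\phi_s)(QM_1)^2,\\
g_3&=3M_2-3M_1+g_1+3e^{x-s}m^{-2}f''(\bar\phi_s)\,QM_1\,QM_2+e^{2x-s}m^{-3}f'''(\bar\phi_s)(QM_1)^3 .
\end{align*}
For fixed $s$ we have $\sup_{x\ge0}|\bar\phi_s(x)|<1$, so $e^xM_k$ and $e^xg_k$ are bounded and \eqref{eq:stop} applies.

Let $\psi(r)=1-f(1-r)$, which is increasing and strictly concave on $[0,1]$. For real $s>0$ put $u_s=1-\phi_s$ and $\bar u_s=1-\bar\phi_s$. Then $u_s=1-e^{-s}+e^{-s}\psi(\bar u_s)$ on $[0,\infty)$, and hence
\begin{equation}\label{eq:u}
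u_s(x)=(1-e^{-s})e^xN^{\tilde q_s}(x)\lesssim se^x,\qquad \tilde q_s=\frac{e^{-s}\psi(\bar u_s)}{m\bar u_s}\in[q_s,1].
\end{equation}

The tail of $B$ enters through $\eps(r)=1-f'(1-r)/m$, extended by $\eps(r)=\eps(1)$ for $r>1$. This function is concave and nondecreasing with values in $[0,1]$, and $\eps(0+)=0$. For $0<r\le1$,
\[
\E[B;B>1/r]\lesssim\eps(r)\lesssim\E[B\min(1,Br)]\lesssim\sqrt r+\E[B;B>r^{-1/2}].
\]
So condition (i) is equivalent to $\eps(e^{-y})=o(y^{-2})$. Also, $\E[B\log^2B]<\infty$ implies $\int_0^\infty y\,\eps(e^{-y})\,dy<\infty$.

\section{Random walks with a soft barrier}\label{sec:rw}

The four lemmas of this section are proved in Section~\ref{sec:proofs}. The first collects classical facts. Let $R(x)=x-\E_xY_\tau$, which vanishes for $x<0$, and put
\[
\rho=R(0)>0,\qquad\kappa=\Cs/\rho,\qquad\gamma_b(x,j)=\frac{(1+x\wedge j)(1+b-x\vee j)}{b}.
\]
Sums over $j$ always run over nonnegative integers.

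\begin{lem}\label{lem:rw}
Let $b\ge1$ and $0\le x\le b$.

{\rm(a)} For $j\le b$, the $\p_x$-expected number of $n<\tau\wedge T_b$ with $Y_n\in[j,j+1)$ is $\lesssim\gamma_b(x,j)$.

{\rm(b)} We have $\p_x(T_b<\tau)=R(x)/(b+O(1))\asymp(1+x)/b$ and $\p_x(\tau<T_b)\asymp(1+b-x)/b$. Overshoots of levels, upward or downward, have uniformly exponential tails. So does $Y_{T_b}-b$ given $T_b<\tau$.

{\rm(c)} As $b\to\infty$ in $\Gamma$, the law of $Y_{T_b}-b$ given $T_b<\tau$ converges under $\p_0$ to a law $\nu$ on $\Gamma$, which has a density if $h=0$. If $Y_0$ has law $\nu$, then so has $Y_{T_a}-a$ for every $a\ge0$ in $\Gamma$.

{\rm(d)} On $[0,\infty)$ we have $R(z)=z+O(1)$ and $W\asymp1$. As $z\to\infty$ in $\Gamma$, we have $W(z)\to\kappa$, and $R(z)-R(z-a)\to a$ for each $a\in\Gamma$.
\end{lem}

\begin{lem}\label{lem:green}
Let $L\ge1$, and let $q$ be complex with $|q|\le1$, and $|q|\le1-c$ on $(L,\infty)$. Then for bounded $g$ and $x\ge0$,
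\[
|G_qg(x)|\lesssim\sum_{j\le L}\gamma_L(x\wedge L,j)\sup_{[j,j+1)}|g|+\frac{1+x\wedge L}{L}\sup_{(L,\infty)}|g| .
\]
In particular $G_{|q|}1(0)\lesssim L$, and both $N^{|q|}(x)$ and $H^{|q|}(x)$ are $\lesssim(1+(L-x)_+)/L$. The constants depend only on $c$ and the law of $\xi$.
\end{lem}

Fix $c>0$ and a bounded nonincreasing function $\eta(y)=o(y^{-2})$. We call $q:[0,\infty)\to[0,1]$ a \emph{soft barrier at $L$} if $q\le1-c$ on $(L,\infty)$ and $1-q(x)\le\eta(L-x)$ on $[0,L]$. The next two lemmas hold as $L\to\infty$, uniformly over such $q$.

\begin{lem}\label{lem:soft}
{\rm(a)} $1-H^q(x)\sim R(x)/L$, uniformly on $[0,0.9L]$.

{\rm(b)} $N^q(x)=(\kappa+o(1))H^q(x)+O(e^{-c\sqrt L})$, uniformly for $x\ge\sqrt L$ in $\Gamma$. Also $N^q\gtrsim1$ on $[0,0.9L]$, and $W(0)-N^q(0)\sim\Cs/L$.

{\rm(c)} If $\int_0^\infty y\,\eta(y)\,dy<\infty$, then $LH^q(L-y)/y\to1$ as $y\to\infty$, uniformly in $L\ge y$.
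\end{lem}

\begin{lem}\label{lem:shift}
Fix $a>0$ in $\Gamma$. If $q$ is nonincreasing, then $N^q(0)-N^{q(\cdot+a)}(0)\sim\Cs a/L^2$.
\end{lem}

\section{Asymptotics for the front}\label{sec:front}

For $K>0$ let $p=\p(X\ge-K)$ and $\psi_K(r)=\psi(pr)$. If $mp>1$, then $\psi_K$ has a unique positive fixed point $\theta$, which attracts $(0,1]$. As $K\to\infty$, $1-p\theta$ tends to the extinction probability of $\mathcal T$. We may therefore fix $K$ so that $mp>1$ and $f'(1-p\theta)<1$. For $\Re s>0$, the function $v=1-|\phi_s|$ satisfies
\begin{equation}\label{eq:super}
v(x)\ge\psi\big(\E v(x+X)\big)\ge\psi_K\Big(\inf_{z\ge x-K}v(z)\Big),\qquad x\ge0 .
\end{equation}
For real $s>0$ define the \emph{front} $\Lambda=\Lambda(s)=\inf\{x\ge0:u_s(x)\ge\theta/2\}$. It is finite by \eqref{eq:super}.

\begin{lem}\label{lem:front}
For small $s>0$ we have $\tilde q_s\le1-c$ on $[\Lambda,\infty)$, and $1-q_s(x)\lesssim\eps(e^{-c(\Lambda-x)})$ on $[0,\Lambda]$. Moreover $\Lambda\sim\ell$ as $s\downarrow0$.
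\end{lem}

Thus, under (i), both $q_s$ and $\tilde q_s$ are nonincreasing soft barriers at $\Lambda$.

\begin{proof}
On $[\Lambda,\infty)$ we have $\bar u_s\ge\p(X\ge0)\theta/2$, which gives the first bound. On $[0,\Lambda)$, \eqref{eq:super} gives $u_s(x+K)\ge(1+c)u_s(x)$. Hence $u_s(x)\lesssim e^{-c(\Lambda-x)}$ for all $x$, and the same holds for $\bar u_s$ if we take $c\le1$. The second bound follows, because $1-q_s\le s+\eps(\bar u_s)$, $s\lesssim u_s(0)$, and $\eps$ is concave.

By \eqref{eq:u}, $\Lambda\ge\ell-C$. For the other direction, Donsker's theorem gives $c_0>0$ such that for all large integers $k$,
\[
\p_0\Big(\max_{i\le k^2}|Y_i|\le3k,\ -2k\le Y_{k^2}\le-k\Big)\ge2c_0 .
\]
Fix $k$, and choose $A$ so that $(\tilde q_s)^{k^2}\ge1/2$ on $[0,\Lambda-A+3k]$. Then $N=N^{\tilde q_s}$ satisfies $N(x)\ge c_0\inf_{[x-2k,x-k]}N$ for $3k\le x\le\Lambda-A$, and $N\ge e^{-3k}$ on $[0,3k]$. So $1\ge u_s(\Lambda-A)\gtrsim se^\Lambda c_0^{\Lambda/k}$. As $k$ is arbitrary, $\Lambda\le(1+o(1))\ell$.
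\end{proof}

We need two known martingale limits. First, $\sum_{|w|=k}e^{S_w}\to0$ almost surely \cite{Lyo}. Second, if $\E[B\log^2B]<\infty$, then $-\sum_{|w|=k}S_we^{S_w}$ converges almost surely to a finite $D\ge0$ with $\p(D>0)>0$ (\cite[Proposition A.3]{A13}; see \cite[Section 2.1]{BIM} for this form of the hypothesis). Consequently
\begin{equation}\label{eq:D}
D=\sum_{|w|=k}e^{S_w}D_w,
\end{equation}
where the $D_w$ are independent copies of $D$, independent of the first $k$ generations. If $y>0$ lies in the support of $D$, then almost surely so does $y\sum_{|w|=k}e^{S_w}$. Hence \emph{the support of $D$ contains arbitrarily small positive numbers}.

Versions of the next lemma for absorbed particles appear in \cite{Nev,AHZ}. We prove the form we need by the product argument used for the smoothing transform \cite{BK}.

\begin{lem}\label{lem:bulk}
If $\E[B\log^2B]<\infty$, then $\Lambda=\vartheta+O(1)$, and $xe^{-x}Z_x\to\kappa D$ in law as $x\to\infty$ in $\Gamma$.
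\end{lem}

\begin{proof}
By \eqref{eq:u} and Lemma~\ref{lem:soft}(b,c), for $\Lambda-y\in\Gamma$,
\[
u_s(\Lambda-y)=(\kappa+o(1))\,\frac{se^\Lambda}{\Lambda}\,ye^{-y}.
\]
Here we first let $s\downarrow0$, locally uniformly in $y$, and then let $y\to\infty$. Taking $y$ large but bounded gives $se^\Lambda/\Lambda\lesssim1$. Lemma~\ref{lem:green} gives $\theta/2\le u_s(\Lambda)\lesssim se^\Lambda/\Lambda$. So $\Lambda=\vartheta+O(1)$, and in the same sense $u_s(\vartheta-y)=(\kappa+o(1))ye^{-y}$ for $\vartheta-y\in\Gamma$.

Fix $\sigma>0$ and take $s=\sigma xe^{-x}$, so that $\vartheta=x-\log\sigma+o(1)$. For fixed $k$, the first $k$ generations are all living with probability tending to one. Hence
\[
\phi_s(x)=\E\prod_{|w|=k}\big(1-u_s(x+S_w)\big)+o(1).
\]
Put $y_w=-S_w-\log\sigma$. As $k\to\infty$, almost surely $\min_{|w|=k}y_w\to\infty$ and $\sum_{|w|=k}y_we^{-y_w}\to\sigma D$. Let $x\to\infty$ and then $k\to\infty$. Bounded convergence gives $\phi_s(x)\to\E e^{-\sigma\kappa D}$.
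\end{proof}

\section{The tail of the progeny: Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

In this section $s\downarrow0$ is real and all positions lie in $\Gamma$. We have
\[
W(0)-M_1(0;s)=\E[Z(1-e^{-sZ})]=s\int_0^\infty e^{-sy}\,\E[Z;Z>y]\,dy .
\]
By Karamata's theorem for monotone densities \cite[XIII.5]{Fel}, (ii) is therefore equivalent to
\begin{equation}\label{eq:first}
W(0)-M_1(0;s)\sim\Cs/\ell .
\end{equation}

\paragraph{Aldous' conjecture.}
We have seen that $\E Z=W(0)<\infty$. Let $q$ equal $1$ on $[0,\Lambda]$ and $1-c$ beyond. By Lemma~\ref{lem:front}, $M_1\le N^{q_s}\le N^q$. So Lemma~\ref{lem:soft}(b) gives $\E[Z(1-e^{-sZ})]\ge(\Cs-o(1))/\ell$, and
\[
\E[Z(1+\log Z)]\ge\int_0^1\E[Z(1-e^{-sZ})]\,\frac{ds}s=\infty .
\]

\paragraph{(i) implies (ii).}
By \eqref{eq:M}, \eqref{eq:u} and Lemma~\ref{lem:green},
\begin{equation}\label{eq:MN}
M_1(0;s)=N^{q_s}(0)-G_{q_s}[e^{-\,\cdot}u_s](0)=N^{q_s}(0)+O(s\ell).
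\end{equation}
Now \eqref{eq:first} follows from Lemma~\ref{lem:soft}(b).

\paragraph{(ii) implies (i).}
Suppose that (i) fails. Then $\eps(s)\ge c/\ell^2$ along a sequence $s\downarrow0$. Since $\bar u_s\gtrsim s$, along this sequence $q_s\le1-c/\ell^2$ on $[0,\infty)$. Fix $\delta>0$ and put $L=(1+\delta)\ell$. Let $q$ equal $1$ on $[0,\ell/4)$, equal $1-c/\ell^2$ on $[\ell/4,L]$, and equal $1-c$ beyond $L$. Then $q_s\le q$, so \eqref{eq:res} and Lemma~\ref{lem:rw}(d) give
\[
W(0)-M_1(0;s)\ge G_q[(1-q)QW](0)=(\kappa+o(1))(1-H^q(0)).
\]
By Lemmas~\ref{lem:rw}(b) and~\ref{lem:green},
\[
1-H^q(0)\ge(\rho-o(1))/L+\E_0[1-\Pi_\tau;\tau<T_\ell].
\]
The last term is at least $c'/\ell$, with $c'>0$ independent of $\delta$. Indeed, with probability $\gtrsim1/\ell$ the walk passes $\ell/2$ before $\tau$ with a bounded overshoot. With probability bounded below, it then stays in $[\ell/4,3\ell/4]$ for $\ell^2$ steps and afterwards leaves $[0,\ell]$ downwards. On this event $\Pi_\tau\le1-c$. For small $\delta$ we obtain a contradiction with \eqref{eq:first}.

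\paragraph{From (i) to the tail.}
Assume (i). Fix $0<a_1<a<a_2$ with $a_1,a_2\in\Gamma$, and put $s'=e^as$ and $\Lambda=\Lambda(s)$. We claim that
\begin{equation}\label{eq:sandwich}
N^{q_s(\cdot+a_2)}(0)-o(\ell^{-2})\le M_1(0;s')\le N^{q_s(\cdot+a_1)}(0)+o(\ell^{-2}).
\end{equation}
We prove the lower bound. Let $q=q_s(\cdot+a_2)$ and $\Delta=u_{s'}-u_s(\cdot+a_2)$. Writing \eqref{eq:M} with the coefficient $q$ in place of $q_{s'}$, we get as in \eqref{eq:MN}
\begin{equation}\label{eq:pert}
M_1(0;s')=N^q(0)-G_q\big[(q-q_{s'})\,QM_1(\cdot\,;s')\big](0)+O(s\ell).
\end{equation}

For $x\le\Lambda/2$, both $\bar u_{s'}(x)$ and $\bar u_s(x+a_2)$ are $\asymp se^x$, by \eqref{eq:u} and Lemma~\ref{lem:soft}(b). So $|q-q_{s'}|\le Cs+\eps(Cse^x)-\eps(cse^x)$ there. By Lemma~\ref{lem:green} and telescoping, these $x$ contribute $O(s\ell+\eps(Cse^{\Lambda/2}))=o(\ell^{-2})$ to \eqref{eq:pert}.

For larger $x$ we first bound $\Delta$. Lemma~\ref{lem:soft}(a,b) gives $u_s(x)\sim\kappa se^x(1-x/\Lambda)$ uniformly on $[\sqrt\Lambda,0.8\Lambda]$, and likewise for $s'$. Put $b=3\Lambda/4$. Since $a<a_2$, we have $\Delta\le0$ on $[\sqrt\Lambda,b]$, and hence $\Delta_+\lesssim se^{\sqrt\Lambda}$ on $(-\infty,b]$. For $x\ge b$ we have $\Delta_+(x)\le Cs+m\,\E\Delta_+(x+X)$, because $0\le\psi'\le m$. Multiply by $e^{-x}$ and iterate up to time $\tau_b$. As $\E_x\sum_{n\le\tau_b}e^{-Y_n}\lesssim e^{-b}$, we get
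\[
\Delta_+(x)\lesssim se^{\sqrt\Lambda}(1+e^{x-b})\qquad\text{for all }x .
\]
For $x>\Lambda/2$ we have $\bar u_s(x+a_2)\gtrsim se^{\Lambda/2}$, and concavity gives $\eps(r')-\eps(r)\le(r'-r)_+/r$. Also $QM_1(x;s')\lesssim\min(1,e^{-x}/s)$. For such $x$, therefore,
\[
(q-q_{s'})(x)\,QM_1(x;s')\le Ce^{\sqrt\Lambda-\Lambda/2}(1+e^{-b}/s)=e^{-\Lambda/4+o(\Lambda)} .
\]
Since $G_q1(0)\lesssim\ell$, the lower bound in \eqref{eq:sandwich} follows. The upper bound is proved in the same way, with $q=q_s(\cdot+a_1)$ and $\Delta=u_s(\cdot+a_1)-u_{s'}$.

Together with \eqref{eq:MN} and Lemma~\ref{lem:shift}, \eqref{eq:sandwich} gives
\[
\Cs a_1-o(1)\le\ell^2\int_s^{e^as}M_2(0;r)\,dr\le\Cs a_2+o(1).
\]
As $M_2(0;\cdot)$ is decreasing, $M_2(0;s)\asymp1/(s\ell^2)$. Hence $V(n)=\E[Z^2;Z\le n]\lesssim n/\log^2n$, and
\begin{equation}\label{eq:parts}
\p(Z>n)=2\int_n^\infty\frac{V(y)}{y^3}\,dy-\frac{V(n)}{n^2}\lesssim\frac1{n\log^2n}.
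\end{equation}
The matching lower bound follows from $M_2(0;1/(An))\le V(n)+A^2n^2\,\p(Z>n)$, with $A$ a large constant.

If $h=0$, we may let $a_1,a_2\to a$ and then $a\downarrow0$, to get $M_2(0;s)\sim\Cs/(s\ell^2)$. Karamata's theorem gives $V(n)\sim\Cs n/\log^2n$, and the identity in \eqref{eq:parts} gives (iii). Finally, (iii) implies (ii) by summation. \qed

\section{The local asymptotics: Proof of Theorem~\ref{thm:local}}\label{sec:local}

We now assume that $\E[B\log^4B]<\infty$. The next two lemmas hold uniformly over
\[
\mathcal S=\{s:0<\Re s\le1,\ |\Im s|\le\pi/d\}.
\]
The first provides a front for complex $s$.

\begin{lem}\label{lem:modulus}
There is $\beta<1$, and for each $s\in\mathcal S$ there is $L=L(s)\ge2$ with $e^L/L\asymp1/|s|$, such that $|f'(\bar\phi_s)|\le\beta$ on $(L,\infty)$ and
\[
1-|\bar\phi_s(x)|\gtrsim\min\{1,\,(1+x)e^{x-L}/L\},\qquad x\ge0 .
\]
\end{lem}

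\begin{proof}
Let $v=1-|\phi_s|$. We first find $L_0\ge2$ with $e^{L_0}/L_0\asymp1/|s|$ such that $v\ge c$ on $[L_0,L_0+K]$.

For $|s|$ below a small constant $s_0$, take $L_0=\vartheta$. If this failed for every choice of $s_0$ and $c$, there would be $s_n\to0$ and $x_n=\vartheta(s_n)+O(1)$ in $\Gamma$ with $|\phi_{s_n}(x_n)|\to1$. Along a subsequence, $s_ne^{x_n}/x_n\to\sigma\ne0$ with $\Re\sigma\ge0$. Lemma~\ref{lem:bulk} then gives $|\E e^{-\sigma\kappa D}|=1$. This is impossible, since positive points of the support of $D$ accumulate at $0$.

For $|s|\ge s_0$, compactness and the definition of $d$ give $v(0)\ge c$. As $|\phi_s(x)-\phi_s(0)|\le2\p(Z_x\ne Z_0)$, we have $v\ge c$ on some fixed interval $[0,\delta)$, with $\delta=h$ if $h>0$. By the renewal theorem, $\p_x(Y_{\tau_\delta}\ge0)\ge c$ for all $x$ beyond a constant $L_0$. Since $\psi(r)\ge\psi(1)r$, iterating \eqref{eq:super} gives
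\[
e^{-x}v(x)\ge\E_x\big[(\psi(1)/m)^{\tau_\delta}e^{-Y_{\tau_\delta}}v(Y_{\tau_\delta})\big].
\]
The right side is bounded below for $x\in[L_0,L_0+K]$, because $\tau_\delta$ is tight for these $x$.

In both cases let $v_*=\inf_{[L_0,\infty)}v$, which is positive as $\Re s>0$. By \eqref{eq:super}, $v_*\ge\min(c,\psi_K(v_*))$, so $v_*\ge\min(c,\theta)$. Applying \eqref{eq:super} $i$ times bounds $v$ below on $[L_0+iK,\infty)$ by the $i$th iterate of $\psi_K$ at $\min(c,\theta)$. These iterates tend to $\theta$, and $f'(1-p\theta)<1$. So $L=L_0+iK$ satisfies the first assertion for a large constant $i$.

Next let $w(x)=\min(v(x),e^{x-L})$, so that $\E w(x+X)\le e^{x-L}/m$. We have $mr\ge\psi(r)\ge mr(1-\eps(r))$ and $\eps(1/m)<1$. Hence, on $[0,L]$,
\[
w(x)\ge\psi\big(\E w(x+X)\big)\ge\exp\big(-C\eps(e^{x-L})\big)\,m\,\E w(x+X).
\]
Iterating up to time $T=T_L$, we get
\[
v(x)\gtrsim e^{x-L}\,\E_x\Big[\exp\Big(-(Y_T-L)-C\sum_{i<T}\eps(e^{Y_i-L})\Big);\,T<\tau\Big].
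\]
Condition on $T<\tau$. By Lemma~\ref{lem:rw}(a,b), the overshoot has bounded mean, and the sum has mean $\lesssim\sum_{j\le L}(1+L-j)\,\eps(e^{j+1-L})\lesssim1$. Jensen's inequality gives $v(x)\gtrsim(1+x)e^{x-L}/L$. To conclude, use $1-|\bar\phi_s(x)|\ge\E[v(x+X);X\ge0]$.
\end{proof}

\begin{lem}\label{lem:deriv}
For $s\in\mathcal S$ and $x\ge0$,
\[
|M_2(x)|\lesssim\min\big\{(1+x\wedge L)e^L/L^3,\ e^{-x}|s|^{-2}\big\}.
\]
Moreover, for $V\ge1$, with a constant independent of $V$,
\begin{equation}\label{eq:ui}
\limsup_{n\to\infty}\frac{\log^2n}{n}\int_{V/n\le|t|\le\pi/d}|M_3(0;1/n+it)|\,dt\lesssim\frac1V .
\end{equation}
\end{lem}

\begin{proof}
For $j\le L$ put $y_j=1+L-j$ and $r_j=c(1+j)e^{j-L}/L$. For small $c$ we have $r_j\le e^{-y_j}$, and $|\bar\phi_s|\le1-r_j$ on $[j,j+1)$. Define
\[
\zeta_j=y_j^4\big(r_jf''(1-r_j)+r_j^2f'''(1-r_j)\big).
\]
For $k=2,3$ and $r\le1/2$ we have $r^{k-1}f^{(k)}(1-r)\le8\,\E[B(Br)^{k-1}e^{-Br}]$. Also $y_j\le\log B+|\log(Br_j)|$ when $B\ge1$. Therefore
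\[
\zeta_j\lesssim\E\big[B\log^4(2+B)\min\{(Br_j)^{1/2},(Br_j)^{-1}\}\big].
\]
Since $r_{j+1}\ge er_j$, it follows that for $A\ge0$,
\begin{equation}\label{eq:zeta}
\sum_{j\le L-A}\zeta_j\lesssim\E\big[B\log^4(2+B)\min\{1,(Be^{-A})^{1/2}\}\big].
\end{equation}
The right side is finite and tends to $0$ as $A\to\infty$.

Next, $e^x|QM_k(x)|\le m\sup_ze^z|M_k(z)|$, and $m|q_s|\le\beta$ beyond $L$. So \eqref{eq:M} implies
\begin{equation}\label{eq:beyond}
\sup_xe^x|M_k(x)|\lesssim\sup_{x\le L}e^x|M_k(x)|+\sup_{x>L}e^x|g_k(x)| .
\end{equation}
Note also that $f''(\bar\phi_s)$ and $f'''(\bar\phi_s)$ are bounded beyond $L$.

\emph{First derivative.} Lemma~\ref{lem:green} and \eqref{eq:beyond} give $|M_1(x)|\lesssim(1+(L-x)_+)/L$ and $e^x|M_1(x)|\lesssim e^L/L$. The same bounds then hold for $QM_1$.

\emph{Second derivative.} Beyond $L$ we have $e^x|g_2|\lesssim e^{2L}/L^2$. On $[j,j+1)$,
\[
|g_2|\lesssim1+\frac{e^j\zeta_j}{r_jy_j^4}\cdot\frac{y_j^2}{L^2}\lesssim1+\frac{e^L\zeta_j}{(1+j)y_j^2L}.
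\]
For $x\le L$ we have $\gamma_L(x,j)\le(1+x)y_j/L$, and $(1+j)y_j\ge L$. Thus
\begin{equation}\label{eq:cell}
\gamma_L(x,j)\sup_{[j,j+1)}|g_2|\lesssim(1+x)(1+\zeta_je^L/L^3).
\end{equation}
Lemma~\ref{lem:green} and \eqref{eq:zeta} give the first bound on $M_2$, and \eqref{eq:beyond} gives the second. Both also hold for $QM_2$.

\emph{Third derivative.} Beyond $L$ we have $|g_3|\lesssim e^{2L}/L^3$. On $[j,j+1)$, the terms $3M_2-3M_1+g_1$ are $\lesssim e^L/L^2$. After multiplication by $\gamma_L(0,j)=y_j/L$, the terms containing $f''$ and $f'''$ are, respectively,
\[
\lesssim\frac{e^{2L}}{L^4}\,\frac{\zeta_j}{y_j^2}\qquad\text{and}\qquad\lesssim\frac{e^{2L}}{L^4}\Big(\frac L{1+j}\Big)^2\zeta_j .
\]
We use the last bound only for $j>L/2$. Lemma~\ref{lem:green} yields
\[
|M_3(0;s)|\lesssim\frac1{|s|^2L^2}+\mathcal E(s),\qquad\mathcal E(s)=\sum_{j\le L/2}e^{2j}\sup_{[j,j+1)}f'''(|\bar\phi_s|).
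\]
Let $s=1/n+it$. The integral of $|s|^{-2}L^{-2}$ over the range in \eqref{eq:ui} is $\lesssim n/(V\log^2n)+\sqrt n$. It remains to show that $\int\mathcal E(s)\,dt=o(n/\log^2n)$.

For large $n$, $j\le L/2$ implies $j\le0.6\log n$. On $[j,j+1)$ there are two lower bounds for $1-|\bar\phi_s|$. One is $r_j\gtrsim e^j|t|/\log^2n$. The other is $\bar u_{1/n}(j)\gtrsim e^j/n$, from \eqref{eq:u} and Lemma~\ref{lem:soft}(b). Hence $f'''(|\bar\phi_s|)\lesssim\E[B^3\exp(-cBe^j(1/n+|t|/\log^2n))]$ there. Integrating in $t$,
\[
\int\mathcal E(s)\,dt\lesssim\log^2n\cdot\E\Big[B\sum_{j\le0.6\log n}Be^je^{-cBe^j/n}\Big]\lesssim\log^2n\,\big(n^{0.8}+n\,\E[B;B>n^{0.2}]\big),
\]
since the inner sum is $\lesssim\min(n,Bn^{0.6})$. Finally $\E[B;B>n^{0.2}]=o(\log^{-4}n)$.
\end{proof}

With these bounds in hand, the limit only needs to be identified on the real axis.

\begin{lem}\label{lem:real}
There is a continuous $\Gamma$-periodic function $\Omega$, with mean value $\Cs$, such that $s\ell^2M_2(0;s)=\Omega(\vartheta)+o(1)$ as $s\downarrow0$.
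\end{lem}

\begin{proof}
Fix $\alpha\in[0,h]$ and a sequence $s\downarrow0$ along which $\vartheta\to\alpha$ modulo $\Gamma$. (If $h=0$, every sequence qualifies.) Fix a large $A\in\Gamma$, choose $b=b(s)\in\Gamma$ with $\vartheta-b\to\alpha+A$, and put $T=T_b$. Both $L$ and $\Lambda$ are $\vartheta+O(1)$. Below, $\delta_A$ denotes quantities that do not depend on $\alpha$ or on the sequence, and that tend to $0$ as $A\to\infty$.

Apply \eqref{eq:stop} to $M_2$ at $x=0$. By \eqref{eq:cell} and \eqref{eq:zeta}, the sum over $n<\tau\wedge T$ is at most $(\delta_A+o(1))/(s\ell^2)$. By Lemmas~\ref{lem:rw} and~\ref{lem:front},
\begin{equation}\label{eq:side}
\E_0[1-\Pi_T\mid T<\tau]\lesssim\sum_{j\le b}(1+b-j)\,\eps(e^{-c(\Lambda-j-1)})\le\delta_A .
\end{equation}
The function $s\ell M_2$ is uniformly bounded, by Lemma~\ref{lem:deriv}. By Lemma~\ref{lem:bulk}, locally uniformly in $z\in\Gamma$,
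\[
s\ell M_2(b+z;s)\to\Psi(z-\alpha-A),\qquad\Psi(y)=e^y\,\E\big[(\kappa D)^2\exp(-\kappa e^yD)\big].
\]
In particular the continuous function $\Psi$ is bounded. Lemma~\ref{lem:rw}(b,c) now gives
\[
\limsup\big|s\ell^2M_2(0;s)-\Omega_A(\alpha)\big|\le\delta_A,\qquad\Omega_A(\alpha)=\rho\int\Psi(z-\alpha-A)\,\nu(dz).
\]
Hence the continuous functions $\Omega_A$ converge uniformly on $[0,h]$ as $A\to\infty$ in $\Gamma$. Their limit $\Omega$ satisfies $\Omega(0)=\Omega(h)$, and its periodic extension gives the stated asymptotics. If $\bar\Omega$ is its mean value, then $W(0)-M_1(0;s)=\int_0^sM_2(0;r)\,dr=(\bar\Omega+o(1))/\ell$. So $\bar\Omega=\Cs$ by \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Consider the measures
\[
\mu_n=\frac{\log^2n}{n}\sum_kk^2\,\p(Z=k)\,\delta_{k/n}.
\]
Let $n\to\infty$ with $\log n+\log\log n\to\alpha$ modulo $\Gamma$; every $\alpha$ arises in this way. By Lemma~\ref{lem:real}, the Laplace transform of $\mu_n$ at $\sigma>0$ tends to $\Omega(\alpha-\log\sigma)/\sigma$. By the continuity theorem \cite[XIII.1]{Fel}, this is the transform of a measure $\mu^\alpha$ without an atom at $0$, and $e^{-\sigma y}\mu_n(dy)\to e^{-\sigma y}\mu^\alpha(dy)$ weakly for each $\sigma>0$. So the functions
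\[
F_n(t)=\int ye^{-(1+it)y}\mu_n(dy)=\frac{\log^2n}{n^2}\,M_3\Big(0;\frac{1+it}n\Big)
\]
converge boundedly to the Fourier transform $F$ of $ye^{-y}\mu^\alpha(dy)$. By \eqref{eq:ui}, $F$ is integrable and $F_n\mathbf 1_{\{|t|\le\pi n/d\}}\to F$ in $L^1$. In particular $\mu^\alpha$ has a continuous density on $(0,\infty)$.

Write the density of $\mu^0$ as $\omega(\log y)$. Comparing Laplace transforms, we see that $\mu^\alpha$ has density $\omega(\alpha+\log y)$. Thus $\omega$ is $\Gamma$-periodic, and
\begin{equation}\label{eq:omega}
\Omega(\alpha)=\int_0^\infty e^{-y}\omega(\alpha+\log y)\,dy
\end{equation}
shows that its mean value is $\Cs$. For $n\equiv1\pmod d$, Fourier inversion gives
\[
e^{-1}n^2\log^2n\;\p(Z=n)=\frac d{2\pi}\int_{|t|\le\pi n/d}e^{it}F_n(t)\,dt\longrightarrow d\,e^{-1}\omega(\alpha).
\]
As $\R/\Gamma$ is compact, it only remains to prove that $\omega>0$. This is clear if $h=0$, so let $h>0$.

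\emph{The variable $D$ has a positive density near infinity.} Take $s=(1+it)xe^{-x}$ in Lemma~\ref{lem:deriv} and let $x\to\infty$ in $\Gamma$. We get $|\E[D^2e^{-(1+it)\kappa D}]|\lesssim1/(1+t^2)$. So the law of $D$ has a continuous density on $(0,\infty)$, which is positive on some open interval $I$. Since $X$ is arithmetic and takes both signs, some finite sequence of its atoms sums to zero. Hence, for arbitrarily large $k$, with positive probability some generation consists of exactly $k$ particles, all at $0$. By \eqref{eq:D}, the law of $D$ dominates a positive multiple of its own $k$-fold convolution. Take $j\ge1$ summands in $I$ and the others close to $0$. This shows that the density is positive on $jI$ for every $j\ge1$, and these intervals cover a half-line.

\emph{Positivity of $\omega$.} Take $s=1/n$, and $A,b,T$ as in the proof of Lemma~\ref{lem:real}. As functions of the Laplace variable, $q_s(x)$ is the transform of a probability law and $g_2(x)$ is that of a positive measure. So \eqref{eq:stop} for $M_2$ is an identity between transforms of positive measures. Dropping its first term gives, for every interval $J\subset[1,2]$,
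\[
\E[Z^2;Z/n\in J]\ge\E_0\big[e^{-Y_T}(Z')^2;\ (\Sigma+Z')/n\in J,\ T<\tau\big].
\]
Here, given the walk, $\Sigma$ has Laplace transform $\Pi_T$, and $Z'$ is an independent copy of $Z_{Y_T}$. By \eqref{eq:side} and Lemma~\ref{lem:rw}(b), there is $z_0$ such that, for large $A$, the event $\{\Sigma\le n/2,\ Y_T\le b+z_0\}$ has probability at least $1/2$ given $T<\tau$. For each of the finitely many values $z\le z_0$ of $Y_T-b$, the variable $Z'/n$ converges in law to $\kappa e^{z-\alpha-A}D$. Fix $A$ so large that all these limits have positive densities on $[1/2,2]$. Then
\[
\mu^\alpha(J)\gtrsim|J|\,\liminf_n\frac{\log^2n}n\cdot\frac{e^{-b}n^2}{b}\gtrsim|J|,
\]
with constants independent of $J$. Hence $\omega(\alpha)>0$.
\end{proof}

\section{Sharpness: Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

(a) We first show that $\p(Z=n)\lesssim1/(n^2\log^2n)$ implies
\begin{equation}\label{eq:nec}
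\p(B=k)\lesssim1/(k\log^4k).
\end{equation}
Given that the root has $k$ children, $Z-1$ is a sum of $k$ independent copies of a variable $Z'$ with $\E Z'>0$ and $\p(Z'>n)\lesssim\p(Z>n)\lesssim1/(n\log^2n)$. Put $w=Ak/\log^2k$. For large $k$,
\[
k\,\p(Z'>w)+kw^{-2}\,\E[(Z')^2;Z'\le w]\le C/A .
\]
Fix $A$ large. By Chebyshev's inequality, with probability at least $1/2$ the sum lies within $w$ of $k\,\E[Z';Z'\le w]\asymp k$. Therefore $\p(B=k)\lesssim w/(k^2\log^2k)$, which is \eqref{eq:nec}.

Now choose $2\le k_1<k_2<\cdots$ with $\Phi(k_i)+k_i\le4^{-i}k_i\log^4k_i$, and put mass $2^i/(k_i\log^4k_i)$ at $k_i$. These atoms contribute at most $1$ to $\E B$ and to $\E\Phi(B)$. Place the remaining mass on two consecutive integers so that $\E B=m$. This law violates \eqref{eq:nec}.

\medskip
(b) Here $B=m$ and $Y/h$ is a simple symmetric walk, so $\cosh h=m$ and $\rho=h$. All positions lie in $h\Z$. For real $s$ and $x\ge0$,
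\[
\bar u_s(x)\ge u_s(x-h),\qquad q_s=e^{-s}(1-\bar u_s)^{m-1}\ge e^{-s}(1-\bar u_s)^m=1-u_s .
\]
For a large integer $k$, choose $s$ with $u_s(kh)=m^{-2/3}$. Then $s\to0$ as $k\to\infty$, and $kh=\Lambda+O(1)\sim\ell$ by the proof of Lemma~\ref{lem:front}. Put $s'=m^{1/3}s$. By concavity in $s$, $u_{s'}(kh)\le m^{-1/3}$. For large $m$, the relations above give $u_{s'}(x-h)\le u_{s'}(x)/2$ for $x\le kh$, and hence
\[
1-q_{s'}(jh)\le m^{-1/3}2^{j-k}\quad(j\le k),\qquad q_s(jh)\le(1-m^{-2/3})^{m-1}\le m^{-1/3}\quad(j>k).
\]
Use \eqref{eq:MN}, \eqref{eq:res} and Lemma~\ref{lem:soft}(b), and then apply Lemma~\ref{lem:green} to the walk $Y/h$ with $L=k$ and $c=1/2$. As $k\to\infty$,
\[
M_1(0;s)-M_1(0;s')=(\kappa+o(1))\,G_{q_{s'}}[(q_s-q_{s'})QH^{q_s}](0)+o(k^{-2})\le C_0\,\kappa\,m^{-1/3}k^{-2},
\]
where $C_0$ does not depend on $m$. If $\omega$ were constant, then \eqref{eq:omega} and Lemma~\ref{lem:real} would make the left side equivalent to $\Cs\log(m^{1/3})/\ell^2\sim\kappa\log m/(3hk^2)$. Since $h\le\log(2m)$, this is impossible for large $m$. \qed

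\section{Proofs of the random walk results}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rw}]
We start from the gambler's ruin estimate $\p_x(T_b<\tau)\asymp(1+x)/b$ \cite[Section 2]{A10}, and from the same estimate for $-Y$.

From any point of $[j,j+1)$, with probability bounded below the walk passes below $j-1$ in a bounded number of steps. With probability $\gtrsim1/(1+j)$ it then becomes negative before returning. Arguing in the same way upwards, we see that the mean number of visits from such a point is $\lesssim\min(1+j,1+b-j)\asymp(1+j)(1+b-j)/b$. The probability of reaching $[j,j+1)$ from $x$ before leaving $[0,b]$ is $\lesssim\min\{(1+x)/(1+j),(1+b-x)/(1+b-j)\}$. This proves (a).

It follows that
\[
\p_x(T_b<\tau,\ Y_{T_b}>b+z)\lesssim\sum_{j\le b}\gamma_b(x,j)\,\p(\xi>b-j-1+z)\lesssim e^{-cz}(1+x)/b .
\]
This bounds the conditioned overshoot. For the others, send $x$ and $b$ to infinity with $b-x$ fixed, and also replace $Y$ by $-Y$. In particular $R(z)=z+O(1)$. Optional stopping gives $R(x)=\E_x[R(Y_{T_b});T_b<\tau]$, which completes (b).

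The strict ladder heights have finite means and generate $\Gamma$, so renewal theory \cite[Chapter XI]{Fel} applies to them. It shows that the unconditioned overshoot converges to the stationary law $\nu$. Take $b'=b-\sqrt b$. By (b), $\p_0(T_b<\tau\mid T_{b'}<\tau)\to1$, so (c) follows from the Markov property at $T_{b'}$.

By Wald's identity, $R/\rho$ is the renewal function of the strict descending ladder heights. Splitting the path at the ladder epochs gives $W(z)=\rho^{-1}W(0)\int_{[0,z]}e^{-(z-y)}\,dR(y)$. Here $W(0)=\E Z$ is finite, by (a) with $b\to\infty$. Part (d) now follows from Blackwell's theorem and the key renewal theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
We may assume that $q,g\ge0$. By first truncating the series at a finite time, we may also assume that $J=\sup_{x>L}G_qg(x)$ is finite. For $x\le L$, let $A(x)$ be the sum over $j$ in the statement. Lemma~\ref{lem:rw}(a) gives
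\[
G_qg(x)\le CA(x)+\p_x(T_L<\tau)\,J .
\]
Since $A(x)\le(1+L-x)A(L)$, one step from a point beyond $L$ gives $J\le\sup_{(L,\infty)}g+(1-c)(J+CA(L))$. So $J\lesssim\sup_{(L,\infty)}g+A(L)$. The main bound follows, because $(1+x)A(L)/L\lesssim A(x)$. For the bound on $H^q$, note that $H^q=G_qg$ on $[0,\infty)$ with $g(x)=q(x)\p(\xi<-x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
We drop the superscript $q$.

(a) Since $H\lesssim1/L$ beyond $L$, we have $1-H(x)\ge(1-o(1))\p_x(T_L<\tau)$. For $b=(1-\delta)L$ with $0<\delta<0.1$,
\[
1-H(x)\le\p_x(T_b<\tau)+\eta(\delta L)\,\E_x[\tau\wedge T_b]\le(1+o(1))R(x)/b+o((1+x)/L).
\]
Now let $\delta\downarrow0$.

(b) By \eqref{eq:res}, $W-N=G_q[(1-q)QW]$ and $1-H=G_q[1-q]$. So $0\le W-N\lesssim1-H$. By (a), $H=1+o(1)$ and $N=W+o(1)$ on $[0,\sqrt L]$. For $x\ge\sqrt L$ and $\sigma=\tau_{\sqrt L}$,
\[
N(x)=\E_x[\Pi_\sigma N(Y_\sigma)]+O(e^{-\sqrt L}),\qquad H(x)=\E_x[\Pi_\sigma H(Y_\sigma)].
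\]
Also $\p_x(Y_\sigma<\sqrt L/2)\lesssim e^{-c\sqrt L}$. The first two assertions now follow from (a) and Lemma~\ref{lem:rw}(d). In $G_q[(1-q)QW](0)$ and $G_q[1-q](0)$, the positions below $L/2$ contribute $O(L\eta(L/2))=o(1/L)$, and at the other positions $QW=\kappa+o(1)$. Hence $W(0)-N(0)\sim\kappa(1-H(0))\sim\kappa\rho/L$.

(c) For $x=L-y$ we have $\p_x(\tau<T_L)=(y+O(1))/L$, and $H(x)\le\p_x(\tau<T_L)+C/L$. In the other direction,
\[
\p_x(\tau<T_L)-H(x)\le\E_x\sum_{n<\tau\wedge T_L}(1-q(Y_n))\,\p_{Y_n}(\tau<T_L)\lesssim\frac1L\sum_{k\ge0}(1+y\wedge k)(1+k)\,\eta(k).
\]
The last sum is $o(y)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Write $q_a=q(\cdot+a)$, $H=H^q$ and $H_a=H^{q_a}$. The function $H$ is nonincreasing. Choose $b=L/2+O(1)$ in $\Gamma$, and let $I=\Gamma\cap[b-2\sqrt L,b+2\sqrt L]$. By Lemma~\ref{lem:soft}(a), $H=1/2+o(1)$ within distance $o(L)$ of $b$. Lowering the barrier by $a$ is the same as raising both the killing level and the starting point by $a$. We estimate these two effects separately.

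\emph{Raising the killing level.} By translation and the Markov property,
\[
H_a(x)-H(x+a)=\E_{x+a}\big[\Pi_{\tau_a}(1-H(Y_{\tau_a}))\big]=\frac{1+o(1)}L\,\E_{x+a}\big[\Pi_{\tau_a}R(Y_{\tau_a})\big].
\]
This is $O(1/L)$ for all $x\ge0$. In the last expectation, replacing $\Pi_{\tau_a}$ by $\Pi_\sigma$, where $\sigma=\tau_{\sqrt L}$, costs $o(1)$. Moreover $\E_zR(Y_{\tau_a})=R(z)-R(z-a)\to a$ as $z\to\infty$. Therefore
\begin{equation}\label{eq:level}
H_a(x)-H(x+a)=(a/2+o(1))/L,\qquad x\in I .
\end{equation}

\emph{Raising the starting point.} Let $x\in I$, let $U$ have law $\nu$, start the walk at $x+U$, and put $T=T_{x+a}$. Then $Y_T$ is distributed as $x+a+U$, while $\E Y_{\tau\wedge T}=x+\E U$. As $\p(\tau<T)=O(1/L)$ and overshoots have bounded second moments,
\[
a=\E[Y_T-Y_\tau;\tau<T]=x\,\p(\tau<T)+o(1).
\]
Also $\E[1-\Pi_{\tau\wedge T}]\lesssim L\eta(L/3)=o(1/L)$, so $\E H(x+U)=\E H(Y_{\tau\wedge T})+o(1/L)$. Subtracting $\E H(Y_T)$ gives
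\begin{equation}\label{eq:start}
\E[H(x+U)-H(x+a+U)]=\E[1-H(Y_T);\tau<T]+o(1/L)=(a+o(1))/L .
\end{equation}
Using this with a large constant in place of $a$, and the monotonicity of $H$, we also get $H(x)-H(x+1)\lesssim1/L$ for $b\le x\le b+\frac32\sqrt L$.

\emph{Starting from the origin.} Now put $T=T_b$. The measure $\Pi_T\mathbf 1_{\{T<\tau\}}\,d\p_0$ has mass $\sim2\rho/L$, because $\E_0[1-\Pi_T;T<\tau]=o(1/L)$. Let $\nu_L$ be the law of $Y_T-b$ under its normalization. By Lemma~\ref{lem:rw}, $\nu_L$ has uniformly exponential tails and converges to $\nu$ uniformly over intervals.

For $r\in(0,1)$, the set $J_r=\{z:H(b+z)>r\ge H(b+z+a)\}$ is an interval of length at most $a$. For $0\le i\le\sqrt L$, the $r$ for which $J_r$ meets $[i,i+1]$ form a set of measure at most $H(b+i)-H(b+i+1+a)\lesssim1/L$. Hence
\begin{align*}
\Big|\int\big(H(b+z)-H(b+z+a)\big)(\nu_L-\nu)(dz)\Big|&\le\int_0^1|\nu_L(J_r)-\nu(J_r)|\,dr\\
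&\lesssim\frac1L\sum_{i\ge0}\min(o(1),e^{-ci})+e^{-c\sqrt L}=o(1/L).
\end{align*}
With \eqref{eq:level} and \eqref{eq:start}, this gives $\int(H-H_a)(b+z)\,\nu_L(dz)\sim a/(2L)$.

Apply \eqref{eq:stop} to $H-H_a=G_q[(q-q_a)QH_a]$. By Lemma~\ref{lem:rw}(a) and telescoping, the sum over $n<\tau\wedge T$ is
\begin{equation}\label{eq:tele}
\lesssim\sum_{j\le b}\big(q(j)-q(j+1+a)\big)\lesssim\eta(L/3)=o(L^{-2}).
\end{equation}
Therefore $H(0)-H_a(0)\sim(2\rho/L)\cdot a/(2L)=\rho a/L^2$.

Finally, compare the identities $N^q-N^{q_a}=G_{q_a}[(q-q_a)QN^q]$ and $H-H_a=G_{q_a}[(q-q_a)QH]$ at $0$. In both, the positions below $b$ contribute $o(L^{-2})$, as in \eqref{eq:tele}. Above $b$, Lemma~\ref{lem:soft}(b) gives $QN^q=(\kappa+o(1))QH+O(e^{-c\sqrt L})$. Since $G_{q_a}[q-q_a]\le G_{q_a}[1-q_a]\le1$, we conclude that $N^q(0)-N^{q_a}(0)\sim\kappa\rho a/L^2$.
\end{proof}

\end{document}
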